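# Growth series of non-solvable Baumslag–Solitar groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every finite subset of a non-solvable Baumslag–Solitar group $BS(p,q)$, for instance $BS(2,3)$, is contained in a finite generating set whose growth series is not rational. For many of these groups, such as $BS(24,36)$, we give generating sets whose growth series is not algebraic.

## 1. Introduction and statement of results

The Baumslag–Solitar group $BS(p,q)=\langle a,t\mid ta^pt^{-1}=a^q\rangle$ may always be written with $1\le p\le |q|$. It is then solvable exactly when $p=1$. Levitt [Le] has shown how closely the quotients and subgroups of these groups are tied to the modulus $q/p$. We study the effect of the modulus on growth.

The *growth series* of a group with a finite generating set is $V(z)=\sum b_nz^n$, where $b_n$ is the number of elements of length at most $n$. The series counting spheres is $(1-z)V(z)$, so our results apply to it as well. The growth series is rational for all generating sets of hyperbolic groups [Ca], virtually abelian groups [Be], and the Heisenberg group [DS]. In general rationality depends on the generating set [St].

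For $BS(p,q)$ with generators $a,t$, the series is rational when $p=1$ [Br, CEG] and when $p=q$ [EJ]. Understanding it when $1<p<q$ is a problem of Grigorchuk and de la Harpe [GH], see [FKS]. If $p$ divides $q$, the relative growth series of $\langle a\rangle$ is rational [FKS] and geodesics can be computed in polynomial time [DL]. Lower bounds for the growth rate appear in [BE]. To our knowledge, no published result decides whether the growth series of the whole group is rational, for any generating set, when $1<p<|q|$.

Our main result applies to all non-solvable groups, with no arithmetic condition on $p$ and $q$.

**Theorem 1.1.** *Every finite subset of a non-solvable Baumslag–Solitar group is contained in a finite generating set whose growth series is not rational.*

The generating sets are explicit. Let $BS(p,q)$ act on $\mathbb R$ by $a(x)=x+1$ and $t(x)=qx/p$. Let $X_N$ be the set of non-trivial $g\in\langle a\rangle\cup\langle a\rangle t\langle a\rangle$ such that $|g(0)|\le N$, together with their inverses. It is finite and contains $a$ and $t$.

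**Theorem 1.2** (Theorem 5.1). *Let $1<p<|q|$, and let*
$$z_c=\frac1{\sqrt{p|q|}+\sqrt{(p-1)(|q|-1)}}.$$
*For all large $N$, the growth series of $BS(p,q)$ with respect to $X_N$ extends meromorphically to the disc $|z|<z_c$, but not to any neighbourhood of $z_c$.*

When $p$ and $q$ have suitable common factors, a different argument gives more.

**Theorem 1.3** (Theorem 6.3). *Let $p',q'$ be coprime, with $1<p'<|q'|$. Suppose that $d$ is divisible by two coprime prime powers, each at least $2p'-1$. Then the growth series of $BS(dp',dq')$ with respect to $X_N$ is transcendental for every integer $N\ge|q'|/p'$.*

This covers $BS(24,36)$ and, for given $p',q'$, a set of values of $d$ of density one. We know of no earlier example of a one-relator group with a transcendental growth series. Combined with the embedding theorems of [Le], Theorem 1.3 produces such subgroups in many generalized Baumslag–Solitar groups (Corollary 6.4).

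The groups $BS(n,\pm n)$ are treated separately (Theorem 7.1). In their case we obtain a one-relator group, $BS(2,2)$ for instance, for which rationality of growth depends on the generating set.

These results do not decide rationality for the generating set $\{a,t\}$. Our proofs rely on the fact that balls meet cosets of $\langle a\rangle$ in intervals, and this fails for $\{a,t\}$.

Here is the idea behind Theorem 1.2. The length of such an interval depends on the highest point of a path in the Bass–Serre tree. Summing over paths produces a square root singularity at $z_c$, with a coefficient of size at least a constant times $N$. There are also rounding errors, governed by expansions in base $q/p$, which we cannot compute. Since $z_c$ lies outside the disc of convergence of $V$, a direct bound on these errors is useless. We take differences at both ends of the paths, and show that the errors then extend up to $z_c$ with bounds independent of $N$.

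Section 2 describes the Cayley graphs. Sections 3 and 4 deal with the main term and the error term, and Section 5 proves Theorem 1.2. Section 6 is about transcendence, and Section 7 about $BS(n,\pm n)$.

## 2. Preliminaries

### 2.1. The tree and the affine action

Let $G=BS(p,q)$ with $2\le p\le|q|$, and $\lambda=|q|/p$. We use the usual description of $G$ as a union of lines indexed by a tree (see [Wh]).

The *height* $h(g)$ of $g\in G$ is its exponent sum in $t$, and its *position* is $\pi(g)=g(0)$. The vertices of the Bass–Serre tree $T$ are the cosets $v=g\langle a\rangle$, with base vertex $o=\langle a\rangle$. A vertex $v$ has $|q|$ neighbours of height $h(v)+1$ and $p$ neighbours of height $h(v)-1$.

The *spacing* of $v$ is $s(v)=\lambda^{h(v)}$. The map $\pi$ identifies the coset $v$ with a translate $L_v$ of $s(v)\mathbb Z$. The stabilizer of $v$ acts faithfully on $\mathbb R$, as the group of translations by $s(v)\mathbb Z$.

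Elements $g\in v$ and $g'\in v'$ are at distance at most 1 with respect to $X_N$ if and only if $v,v'$ are equal or adjacent and
$$|\pi(g)-\pi(g')|\le N\min(s(v),s(v')).\tag{1}$$

In a word, invert every letter $a^{\pm1}$ read at an odd height. This defines a bijection $BS(p,q)\to BS(p,-q)$ preserving heights, positions and the tree. By (1), it is an isomorphism of Cayley graphs. *Until Section 7 we may therefore assume $1<p<q$.* We write
$$Q=p+q-1,\qquad P(z)=1-(p+q)z+Qz^2=(1-z)(1-Qz).$$

A *segment* is an oriented geodesic $\gamma=(v_0,\dots,v_d)$ in $T$, of length $|\gamma|=d\ge0$. We associate to it three numbers:
$$s^*(\gamma)=\max_i s(v_i),\qquad \sigma(\gamma)=\sum_{i=0}^d s(v_i),\qquad \ell(\gamma)=\sum_{i=1}^d\min(s(v_{i-1}),s(v_i)).$$

The next lemma is a form of the mass transport principle [BLPS].

**Lemma 2.1.** *Let $f$ be a $G$-invariant function on segments of length $d$. The sum of $f(\gamma)/s(v_0)$ over segments with $v_k=o$ does not depend on $k$.*

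*Proof.* The stabilizer of $\gamma$ acts on $\mathbb R$ by translations, with some period $\Pi$. Its index in the stabilizer of $v_k$ is $\Pi/s(v_k)$. This is the number of segments in the orbit of $\gamma$ whose $k$-th vertex is $o$. The ratio $s(v_k)/s(v_0)$ is constant on the orbit, so the orbit contributes $f(\gamma)\Pi/s(v_0)$. ∎

**Lemma 2.2.** *Fix an edge $uu'$. Let $D_k$ be the sum of $1/s(v)$ over the vertices $v$ at distance $k$ from $u$ and $k+1$ from $u'$. Then $D_{k+1}-(p+q)D_k+QD_{k-1}=0$ for $k\ge1$.*

*Proof.* The sum of $1/s$ over the neighbours of $v$ is $(q/\lambda+p\lambda)/s(v)=(p+q)/s(v)$. Add these equations over the vertices counted by $D_k$. Each vertex counted by $D_{k-1}$ appears $Q$ times. ∎

### 2.2. Balls

We fix an integer $N\ge\lambda$ and use the generating set $X_N$. We view elements of a coset $v$ as points of $L_v$.

**Lemma 2.3.** *A ball centred at the identity meets each $L_v$ in an interval of $L_v$, possibly empty.*

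*Proof.* A path in the Cayley graph projects to a walk in $T$, with pauses allowed. Fix this walk. The right-hand side of (1) is at least $\max(s(v),s(v'))$. By induction, the possible endpoints of the path form an interval containing a point $\ge0$ and a point $\le0$. A union of such intervals is an interval. ∎

Let $\gamma=(v_0,\dots,v_d)$ be a segment, $x\in L_{v_0}$, and $m\ge0$. We denote by $r_m(\gamma,x)$ the largest point of $L_{v_d}$ which may be reached from $x$ in at most $d+m$ steps.

Let $\kappa_m$ be the largest integer such that $a^{\kappa_m}$ has length at most $m$. Clearly $\kappa_1=N$ and $\kappa_{m+m'}\ge\kappa_m+\kappa_{m'}$. A closed walk of length $m$ based at $o$ stays at height at most $m/2$, so $\kappa_m\le mN\lambda^{m/2}$.

A walk from $v_0$ to $v_d$ consists of $\gamma$ with a closed walk inserted at each vertex. Thus $r_m(\gamma,x)$ is the maximum, over all decompositions $m=m_0+\dots+m_d$, of the number obtained from $x$ by alternating two operations:

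- at $v_i$, add $\kappa_{m_i}s(v_i)$;
- along $v_{i-1}v_i$, add $N\min(s(v_{i-1}),s(v_i))$ and round down to $L_{v_i}$.

In particular $r_m(\gamma,x)$ is nondecreasing in $x$, and for a concatenation $\gamma=\gamma'\gamma''$ we have
$$r_m(\gamma,x)=\max_{0\le j\le m}r_{m-j}(\gamma'',r_j(\gamma',x)).\tag{2}$$

**Lemma 2.4.** $\;-\sigma(\gamma)\le r_m(\gamma,x)-x-N\ell(\gamma)-\kappa_ms^*(\gamma)\le0$.

*Proof.* For the upper bound, ignore the rounding and use $\sum\kappa_{m_i}\le\kappa_m$. For the lower bound, take $m_i=m$ at a highest vertex. Rounding down to $L_{v_i}$ loses less than $s(v_i)$. ∎

The function $r_m(\gamma,x)-x$ is periodic in $x$, by equivariance under the stabilizer of $\gamma$. We define the *error* $e_m(\gamma)$ as the mean over $x\in L_{v_0}$ of the quantity estimated in Lemma 2.4. Thus $|e_m(\gamma)|\le\sigma(\gamma)$, for all $m$ and $N$.

### 2.3. First passages

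We use the classical decomposition of a walk at its successive records [Fe, Chapter XII].

Let $F_0(z)$ count, by length, the segments from $o$ which end at their first vertex of height 1. Define $F_+$ (resp. $F_-$) in the same way, but forbid one given descending (resp. ascending) edge at $o$. Let $w=F_+F_-$. Considering the first edge gives
$$F_0=z(q+pw),\qquad F_+=z(q+(p-1)w),\qquad F_-=z(q-1+pw).\tag{3}$$
The segments from $o$ which end at their first vertex of height $i\ge1$ are counted by $F_0F_+^{i-1}$.

**Lemma 2.5.**

1. *The series $w$ has radius of convergence $z_c$. It extends holomorphically across the circle $|z|=z_c$, except at $\pm z_c$.*
2. *As $z\uparrow z_c$, the function $w$ remains bounded, $w'\to\infty$, and $F_+\to\sqrt\lambda$.*
3. *We have $1/Q<z_c<\lambda^{-1/2}$ and $\lambda z_c\ne1$.*

*Proof.* Let $A=\sqrt{pq}$ and $B=\sqrt{(p-1)(q-1)}$, so that $z_c=1/(A+B)$. By (3),
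$$p(p-1)z^2w^2-\big(1-(A^2+B^2)z^2\big)w+q(q-1)z^2=0.$$
The discriminant is $(1-(A+B)^2z^2)(1-(A-B)^2z^2)$. Its zeros of smallest modulus are $\pm z_c$, and they are simple. The double root at $z_c$ is $\sqrt{q(q-1)/(p(p-1))}$, which gives $F_+(z_c)=z_c\sqrt\lambda\,(A+B)$. This proves 1 and 2.

The inequalities in 3 follow from $\sqrt\lambda<A$ and from the inequality of arithmetic and geometric means.

Suppose that $A+B=\lambda$. Then $A-B=Q/\lambda$ is rational, so $A$ and $B$ are integers. As $A=p\sqrt\lambda$, we get $\lambda=k^2$ with $k$ a positive integer, and $B=k(k-p)$. Hence $k>p$. Now $k^2$ divides $B^2=(p-1)(k^2p-1)$, so it divides $p-1$. This is impossible. ∎

## 3. The main term

In this section all sums over $\gamma=(v_0,\dots,v_d)$ are over segments with $v_0=o$. Define
$$K(z)=\sum_m\kappa_mz^m,\qquad W(z)=\sum_\gamma\frac{s^*(\gamma)}{s(v_d)}z^{d},\qquad E_m(z)=\sum_\gamma\frac{e_m(\gamma)}{s(v_d)}z^{d}.$$
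The series $K$ counts $\langle a\rangle$, whose role in the growth of $G$ was pointed out in [FKS]. It converges for $|z|<\lambda^{-1/2}$, hence beyond $z_c$. The series $W$ does not depend on $N$.

**Proposition 3.1.** *There is a rational function $R$ such that*
$$V=R+2KW+2\sum_{m\ge0}z^mE_m.$$

*Proof.* By Lemma 2.3, the number of points of $L_v$ in a ball which meets it is one more than the distance between the extreme points, divided by $s(v)$. The automorphism inverting $a$ and fixing $t$ preserves $X_N$ and heights, and it changes the sign of positions. It exchanges left and right endpoints, so
$$V(z)=\sum_\gamma\sum_{m\ge0}\Big(1+\frac{2r_m(\gamma,0)}{s(v_d)}\Big)z^{d+m}.$$

The group $\langle a\rangle$ permutes the segments of length $d$ starting at $o$. The sum is therefore unchanged if $r_m(\gamma,0)$ is replaced by $r_m(\gamma,x)-x$, for any $x\in\mathbb Z$. Averaging over $x$, we may replace it by $N\ell(\gamma)+\kappa_ms^*(\gamma)+e_m(\gamma)$.

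It remains to see that $\sum_\gamma z^d$ and $\sum_\gamma z^d\ell(\gamma)/s(v_d)$ are rational. The first is clear. The second is a sum over segments with a marked edge, and cutting at this edge writes it as a sum of two products. In each product one factor counts segments with a given last direction, and the other is rational by Lemma 2.2. Both are rational. ∎

**Lemma 3.2.** *The series $W$ extends meromorphically to $|z|<z_c$, and holomorphically across the circle $|z|=z_c$ away from $\pm z_c$. As $z\uparrow z_c$, it remains bounded and $W'(z)\sim c\,w'(z)$ for some $c\ne0$.*

*Proof.* Lemma 2.2 gives $\sum_\gamma z^d/s(v_d)=(1-z^2)/P$. If one descending edge at $o$ is forbidden, then $D_0=1$ and $D_1=p+q-\lambda$, and the sum is $(1-\lambda z)/P$.

If $\gamma$ has maximal height $H$, then $s^*(\gamma)=1+(1-\lambda^{-1})\sum_{i=1}^H\lambda^i$. Cutting $\gamma$ at its first vertex of height $i$, we get
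$$W=\frac{1-z^2}{P}+(1-\lambda^{-1})\,\frac{1-\lambda z}{P}\cdot\frac{F_0}{1-F_+}.$$
By (3), the equation $F_+(z)=1$ implies $P(z)=0$, and $P$ has no zero on the circle. This proves the first sentence and the boundedness.

Use (3) to view $W$ as a rational function of $z$ and $w$. Then
$$\frac{\partial W}{\partial w}=(1-\lambda^{-1})\,\frac{pz(1-\lambda z)^2}{P\,(1-F_+)^2},$$
which is finite and non-zero at $z_c$ by Lemma 2.5. ∎

## 4. The error term

In this section, $C$ and the constants in $O(\cdot)$ depend only on $p$ and $q$. We write $f\preceq g$ if each coefficient of the series $f$ is bounded in absolute value by the corresponding coefficient of $g$. Let
$$J=\frac{q+pw}{1-F_+/\lambda}.$$
This series has nonnegative coefficients, and it converges at $z_c$ because $F_+(z_c)=\sqrt\lambda<\lambda$.

**Proposition 4.1.** *For all $m\ge0$ and $N\ge\lambda$, we have $P^2E_m\preceq C(m+1)(1+z)^4J^6$.*

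### 4.1. Extending a segment at both ends

Let $\delta=(u_0,\dots,u_n)$ be a segment with $u_0=o$ and $n\ge1$. A *left extension* of $\delta$ is a segment $\varepsilon$ of length $k\le2$, ending at $u_0$, such that $\varepsilon\delta$ is a segment. Let $s_\varepsilon$ be the spacing of its free endpoint, and give it the weight
$$\mu(\varepsilon)=c_k/s_\varepsilon,\qquad\text{where }(c_0,c_1,c_2)=(Q,-p-q,1).$$
Right extensions $\eta$ and their weights are defined in the same way at $u_n$. An extension of length 0 is denoted by $\emptyset$. By Lemma 2.2,
$$\sum_\varepsilon\mu(\varepsilon)=\sum_\eta\mu(\eta)=0,\qquad \sum_{\varepsilon,\eta}|\mu(\varepsilon)\mu(\eta)|\le\frac{C}{s(u_0)s(u_n)}.\tag{4}$$
Define
$$\Delta_m(\delta)=\sum_{\varepsilon,\eta}\mu(\varepsilon)\mu(\eta)\,e_m(\varepsilon\delta\eta).$$
By (4), a term depending on only one of the two extensions contributes nothing to such a sum.

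**Lemma 4.2.** *For $n\ge1$, the coefficient of $z^{n+4}$ in $P^2E_m$ is the sum of $\Delta_m(\delta)$ over the segments $\delta$ of length $n$ starting at $o$.*

*Proof.* This coefficient is $\sum_{k,l}c_kc_l\,[z^{n+k+l}]E_m$. The function $e_m(\gamma)/s(v_d)$ is $G$-invariant. By Lemma 2.1, the coefficient $[z^{n+k+l}]E_m$ is the sum of $e_m(\gamma)/(s(v_0)s(v_d))$ over segments of length $d=n+k+l$ with $v_k=o$. These are the segments $\varepsilon\delta\eta$ with $|\varepsilon|=k$ and $|\eta|=l$. ∎

### 4.2. Staircases

Let $u_\tau$ be the first highest vertex of $\delta$. We say that $\delta$ is *deep on the left* if $h(u_\tau)\ge h(u_0)+2$. In this case let $i$ be the first index with $h(u_i)=h(u_0)+2$. Otherwise let $i=\tau$. Define
$$\sigma_-=\sum_{k=0}^i\frac{s(u_k)}{s(u_0)}.$$
Depth on the right and $\sigma_+$ are defined in the same way, reading $\delta$ backwards from $u_n$ to $u_\tau$. Both $\sigma_-$ and $\sigma_+$ are at least 1.

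**Lemma 4.3.** $\;|\Delta_m(\delta)|\le C(m+1)\,\sigma_-\sigma_+/s^*(\delta)$.

*Proof.* We first interpret $e_m(\varepsilon\delta\eta)$ as an area. Write $\delta=\delta'\delta''$ by cutting at $u_\tau$. Consider the indices $\iota=(u,j)$, with $u\in L_{u_\tau}$ and $0\le j\le m$, and define
$$x_\iota^\varepsilon=\min\{x: r_j(\varepsilon\delta',x)\ge u\}+N\ell(\varepsilon),\qquad y_\iota^\eta=r_{m-j}(\delta''\eta,u)-N\ell(\eta).$$
For real $x$, let
$$\varphi_{\varepsilon,\eta}(x)=\max\{y_\iota^\eta: x_\iota^\varepsilon\le x\}.$$
By (2), this nondecreasing step function is obtained from $x$ by subtracting $N\ell(\varepsilon)$, rounding down to the initial lattice of $\varepsilon$, applying $r_m(\varepsilon\delta\eta,\cdot)$, and subtracting $N\ell(\eta)$.

The functions $\varphi_{\varepsilon,\eta}(x)-x$ have a common period $\Pi$, coming from the common stabilizer of all extensions. Let $f(\varepsilon,\eta)$ be their means over $\mathbb R$. The initial rounding loses $s_\varepsilon/2$ on average, so
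$$e_m(\varepsilon\delta\eta)=f(\varepsilon,\eta)+\tfrac12s_\varepsilon-N\ell(\delta)-\kappa_ms^*(\varepsilon\delta\eta).\tag{5}$$

*Claim. If $\delta$ is deep on the left, then $|x_\iota^\varepsilon-x_\iota^\emptyset|\le\alpha:=C\sigma_-s(u_0)$. If it is deep on the right, then $|y_\iota^\eta-y_\iota^\emptyset|\le\beta:=C\sigma_+s(u_n)$.*

Let $\delta_1=(u_0,\dots,u_i)$, with $i$ as above. Since $|\varepsilon|\le2$, we have $s^*(\varepsilon\delta_1)=s(u_i)$ for every $\varepsilon$. By Lemma 2.4, the least $x$ such that $r_k(\varepsilon\delta_1,x)\ge b$ is
$$b-N\ell(\varepsilon)-N\ell(\delta_1)-\kappa_ks(u_i)+O(\sigma_-s(u_0)).$$
By (2), the minimum defining $x_\iota^\varepsilon$ is the least of these numbers over $0\le k\le j$, for points $b=b(u,j-k)\in L_{u_i}$ which do not depend on $\varepsilon$. This proves the first assertion. For the second, apply (2) at the last vertex of $\delta$ of height $h(u_n)+2$, and apply Lemma 2.4 to the part of $\delta\eta$ beyond it. The claim is proved.

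We now distinguish three cases.

• *$\delta$ is deep on neither side.* Then $s(u_0)$ and $s(u_n)$ are at least $s^*(\delta)/\lambda$. Moreover
$$|e_m(\varepsilon\delta\eta)|\le\sigma(\varepsilon\delta\eta)\le C(\sigma_-+\sigma_+)s^*(\delta).$$
The result follows from (4).

• *$\delta$ is deep on one side only,* say on the left. Then $s^*(\varepsilon\delta\eta)$ does not depend on $\varepsilon$. By (4) and (5), we may replace $e_m$ by $f(\varepsilon,\eta)-f(\emptyset,\eta)$ in the definition of $\Delta_m$. By the claim,
$$\varphi_{\emptyset,\eta}(x-\alpha)\le\varphi_{\varepsilon,\eta}(x)\le\varphi_{\emptyset,\eta}(x+\alpha),$$
so this difference is at most $\alpha$ in absolute value. We get $|\Delta_m|\le C\sigma_-/s(u_n)$, which suffices since $s(u_n)\ge s^*(\delta)/\lambda$. If $\delta$ is deep on the right only, use $|\varphi_{\varepsilon,\eta}-\varphi_{\varepsilon,\emptyset}|\le\beta$ instead.

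• *$\delta$ is deep on both sides.* Now we may replace $e_m$ by
$$f(\varepsilon,\eta)-f(\emptyset,\eta)-f(\varepsilon,\emptyset)+f(\emptyset,\emptyset).\tag{6}$$
The region below the graph of $\varphi_{\varepsilon,\eta}$ is the union of the quadrants $\{x\ge x^\varepsilon_\iota,\ y\le y_\iota^\eta\}$. Let $\chi(x,y)$ be the alternating sum, as in (6), of the indicator functions of the four regions. Then (6) is $1/\Pi$ times the integral of $\chi$ over $\mathbb R^2/\mathbb Z(\Pi,\Pi)$.

Call a point a *corner* if it is some $(x_\iota^\emptyset,y_\iota^\emptyset)$, or the lower end of a jump in the graph of $\varphi_{\emptyset,\emptyset}$. There are at most $2(m+1)\Pi/s^*(\delta)$ corners per period. We show that $\chi(x,y)\ne0$ forces the box $[x-\alpha,x+\alpha]\times[y-\beta,y+\beta]$ to contain a corner.

Suppose that the box contains no point $(x_\iota^\emptyset,y_\iota^\emptyset)$. Each index $\iota$ is then of one of four types:

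- (a) $x_\iota^\emptyset>x+\alpha$ or $y_\iota^\emptyset<y-\beta$;
- (b) $x_\iota^\emptyset<x-\alpha$ and $y_\iota^\emptyset>y+\beta$;
- (c) $|x_\iota^\emptyset-x|\le\alpha$ and $y_\iota^\emptyset>y+\beta$;
- (d) $x_\iota^\emptyset<x-\alpha$ and $|y_\iota^\emptyset-y|\le\beta$.

By the claim, the quadrant indexed by $\iota$ never contains $(x,y)$ in case (a), and always contains it in case (b). Whether it contains $(x,y)$ depends only on $\varepsilon$ in case (c), and only on $\eta$ in case (d).

So if $\chi(x,y)\ne0$, type (b) does not occur, and types (c) and (d) both occur. Let $x'$ be the least $x_\iota^\emptyset$ of type (c), and $y'$ the largest $y_\iota^\emptyset$ of type (d). Then $(x',y')$ lies in the box and is the lower end of a jump, as required.

Each box has area $4\alpha\beta$, and $|\chi|\le2$. Hence (6) is at most $16(m+1)\alpha\beta/s^*(\delta)$ in absolute value. We conclude by (4). ∎

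### 4.3. Summing over segments

*Proof of Proposition 4.1.* The coefficients of $P^2E_m$ of degree at most 4 are bounded by $C$, because $|e_m|\le\sigma$. By Lemmas 4.2 and 4.3, it suffices to prove
$$\sum_\delta\frac{\sigma_-\sigma_+}{s^*(\delta)}z^{|\delta|}\preceq CJ^6.\tag{7}$$

The *profile* of a segment is its sequence of heights, up to adding a constant. For a profile $\mathbf h$ with total rise $h$, let $\nu(\mathbf h)$ be the number of segments from $o$ with this profile, and let $\omega(\mathbf h)=\nu(\mathbf h)\lambda^{-h/2}$. The weight $\omega$ is submultiplicative under concatenation. By Lemma 2.1, it is invariant under reversal.

Call a profile *ascending* if it ends at its maximum. Adding one upward step to it gives a first passage to height $h+1$, and does not decrease $\nu$. Therefore
$$\sum_{\mathbf h\text{ ascending}}\omega(\mathbf h)\lambda^{-h/2}z^{|\mathbf h|}\preceq z^{-1}\sum_{h\ge0}F_0F_+^h\lambda^{-h}=J.\tag{8}$$

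Let $H_-=h(u_\tau)-h(u_0)$ and $H_+=h(u_\tau)-h(u_n)$. The segments $\delta$ with a given profile contribute
$$\omega\cdot\sigma_-\lambda^{-H_-/2}\cdot\sigma_+\lambda^{-H_+/2}$$
to (7). We cut the profile at $\tau$ and treat the two halves in the same way, reversing the second.

Expand $\sigma_-$ as a sum over a marked index $k\le i$. Let $k'\le k$ be the first index at which the maximum height on $[0,k]$ is attained. Write $h(u_{k'})=h(u_0)+b$ and $h(u_k)=h(u_{k'})-j$. Note that $0\le b\le2$.

The pieces $[0,k']$, the reverse of $[k',k]$, and $[k,\tau]$ are ascending, with rises $b$, $j$ and $H_--b+j$. They determine the half profile and its mark. Finally
$$\frac{s(u_k)}{s(u_0)}\lambda^{-H_-/2}=\lambda^{b}\cdot\lambda^{-b/2}\,\lambda^{-j/2}\,\lambda^{-(H_--b+j)/2}.$$
By (8), each half contributes at most $\lambda^2J^3$. This proves (7). ∎

## 5. Irrational growth

The case $k=1$ of the following statement is Theorem 1.2.

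**Theorem 5.1.** *Let $1<p<|q|$, and let $k\ge1$ be odd. Let $b_n$ be the growth function of $BS(p,q)$ with respect to $X_N$. For all large $N$, the series $\sum_nb_{kn}z^{kn}$ extends meromorphically to $|z|<z_c$, but not to any neighbourhood of $z_c$.*

*Proof.* Let $\Theta=P^2\sum_mz^mE_m$. By Proposition 4.1,
$$\Theta\preceq M:=C(1-z)^{-2}(1+z)^4J^6.$$
Thus $\Theta$ is holomorphic for $|z|<z_c$. By Proposition 3.1,
$$k\sum_nb_{kn}z^{kn}-\sum_{\zeta^k=1}R(\zeta z)=2\sum_{\zeta^k=1}\Big(KW+\frac{\Theta}{P^2}\Big)(\zeta z).\tag{9}$$
With Lemma 3.2, this gives the meromorphic extension to the disc.

Now let $z\uparrow z_c$ along the real axis. The majorant $M$ is a rational function of $z$ and $w$, regular at $(z_c,w(z_c))$. So $M$ is bounded and $M'\le Cw'$. As $P$ has no zero on the circle, each function $(\Theta/P^2)(\zeta z)$ is bounded. Its derivative is at most $C_1w'(z)$ in absolute value, with $C_1$ independent of $N$.

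If $\zeta\ne1$, then $\zeta\ne-1$ because $k$ is odd. So $(KW)(\zeta z)$ is holomorphic at $z_c$.

For $\zeta=1$, the function $KW$ is bounded, and its derivative is asymptotic to $cK(z_c)w'(z)$ by Lemma 3.2. Here $c\neq0$ does not depend on $N$, and $K(z_c)\ge\kappa_1z_c=Nz_c$.

Suppose that $|c|Nz_c>kC_1$. Then (9) is bounded as $z\uparrow z_c$, while its derivative is unbounded. No function meromorphic at $z_c$ behaves in this way. Since $R$ is rational, the theorem follows. ∎

*Proof of Theorem 1.1 when $1<p<|q|$.* Given a finite set, choose an odd $k$ such that all its elements have length at most $k$ with respect to $\{a,t\}$. Choose $N$ as in Theorem 5.1. The ball of radius $k$ for $X_N$ is a generating set containing the given set. Its growth series $\sum b_{kn}z^n$ is not rational. ∎

## 6. Transcendental growth

We now compute the growth series modulo $d=\gcd(p,q)$. Write $p=dp'$ and $q=dq'$. The epimorphism $BS(p,q)\to BS(p',q')$ (see [Le, Lemma 3.5]) folds the edges at each vertex in groups of $d$, and our Cayley graph has symmetries which permute these edges. Forester uses symmetries of the same kind in [Fo].

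**Lemma 6.1.** $\;b_n\equiv2\kappa_n+1\pmod d$.

*Proof.* The upper neighbours of a vertex $v$ have lattices $x+\lambda s(v)\mathbb Z$, with $x$ running through $L_v$ modulo $qs(v)$. The lower neighbours have lattices $x+\lambda^{-1}s(v)\mathbb Z$, with $x$ running through $L_v$ modulo $ps(v)$. These lattices depend only on $x$ modulo $q's(v)$ and $p's(v)$ respectively.

The neighbours of $o$ therefore fall into groups of $d$ vertices with the same height and the same lattice. Moreover, the heights and lattices of the neighbours of any $v$, counted with multiplicity, depend only on $h(v)$ and $L_v$.

Let $u,u'$ belong to the same group. Proceeding outwards, we construct an isomorphism between the components of $T\setminus\{o\}$ containing $u$ and $u'$ which preserves heights and lattices. By (1), exchanging the two components defines an automorphism of the Cayley graph fixing the identity. So the ball of radius $n$ has the same number of elements over each of them. It has $2\kappa_n+1$ elements over $o$. ∎

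**Lemma 6.2.** $\;\kappa_{n+2}=\lfloor\lambda\kappa_n\rfloor+2N$.

*Proof.* Define $k_n$ by this recurrence, with $k_0=0$ and $k_1=N$. Starting from the identity, go to $a^Nt$, move by $\lambda\kappa_n$ in its coset, and come down. This shows $\kappa_{n+2}\ge\lfloor\lambda\kappa_n\rfloor+2N$, hence $\kappa_n\ge k_n$.

We check that $k_{i+j}\ge k_i+k_j$. By induction $k_{n+1}\ge k_n+N$. So $k_{n+2}-k_n=\lfloor(\lambda-1)k_n\rfloor+2N$ is nondecreasing in $n$. This gives the inequality if $i$ or $j$ is even. If both are odd, it gives $k_{i+j}\ge k_{j+1}+k_i-k_1\ge k_i+k_j$.

A closed walk at $o$ is a concatenation of pauses and of excursions away from $o$. Over a pause, a path advances by at most $k_1$. Over an excursion of length $j+2$, it advances by an integer which is at most $2N+\lambda\kappa_j$ for an upward excursion, and at most $(2N+\kappa_j)/\lambda$ for a downward one. By induction this is at most $k_{j+2}$. Superadditivity now gives $\kappa_n\le k_n$. ∎

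We need two facts about automatic sequences (see [AS]).

- If $\sum b_nz^n\in\mathbb Z[[z]]$ is algebraic over $\mathbb Q(z)$, then $(b_n\bmod l^j)$ is $l$-automatic for every prime $l$ and every $j\ge1$ ([CKMR] for $j=1$, [DeL] in general).
- A sequence which is $l$-automatic for two distinct primes $l$ is ultimately periodic [Co].

**Theorem 6.3.** *Suppose that $p'>1$, and that $d$ is divisible by two coprime prime powers, each at least $2p'-1$. Then $V$ is transcendental for every $N\ge\lambda$.*

*Proof.* By Lemma 6.2, the integer
$$g_n=q'\kappa_n-p'(\kappa_{n+2}-2N)$$
belongs to $\{0,\dots,p'-1\}$. By Lemma 6.1,
$$2g_n\equiv q'(b_n-1)-p'(b_{n+2}-1-4N)\pmod d.$$
So if $l^j\ge2p'-1$ divides $d$, then $g_n$ is a function of the residues of $b_n$ and $b_{n+2}$ modulo $l^j$.

Suppose that $V$ is algebraic. Shifts and termwise functions of $l$-automatic sequences are $l$-automatic. Hence $(g_n)$ is automatic for two distinct primes, and it is ultimately periodic, with some period $\rho\ge1$.

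We conclude by a standard argument on rational bases (compare [AFS]). The positive integers $y_n=\kappa_{n+\rho}-\kappa_n$ satisfy $p'y_{n+2}=q'y_n$ for large $n$. As $p'$ and $q'$ are coprime, $y_n$ is then divisible by every power of $p'$. This is a contradiction. ∎

Recall that a generalized Baumslag–Solitar group is the fundamental group of a finite graph of infinite cyclic groups. See [Le, Section 2] for its moduli.

**Corollary 6.4.** *Suppose that a non-elementary generalized Baumslag–Solitar group has a modulus $r$ such that neither $r$ nor $1/r$ is an integer. Then it contains a Baumslag–Solitar group which has a transcendental growth series.*

*Proof.* After inverting $r$ if necessary, write $r=p'/q'$ in lowest terms, with $1<p'<|q'|$. The group contains $BS(p',q')$ by [Le, Proposition 7.5]. By [Le, Theorem 1.3], this subgroup contains $BS(dp',dq')$ for $d=|p'q'|^j$ and every $j\ge1$. Theorem 1.3 above applies when $j$ is large. ∎

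For example, $BS(2,3)$ contains $BS(24,36)$.

## 7. Growth of $BS(n,\pm n)$

Let $G=BS(p,\pm p)$ with $p\ge2$. Now $L_v=\mathbb Z$ for all $v$, and no vertex of a segment is distinguished by its spacing. We use steps of length two to create a competition between the odd and the even vertices.

Let $Y$ be the set of $g\ne1$ such that $d_T(o,go)\le2$ and

- $|\pi(g)|\le1$ if $h(g)=0$;
- $\pi(g)=0$ if $h(g)\ne0$.

It is finite and symmetric, and it contains $a$ and $t$. The following statement completes the proof of Theorem 1.1.

**Theorem 7.1.** *For every $j\ge1$, the growth series of $G$ with respect to the ball of radius $j$ for $Y$ is not rational.*

*Proof.* Let $b_n$ be the growth function for $Y$, and let $Q=2p-1$. A path of length $n$ projects to a sequence of $n$ jumps in $T$, each of length at most 2. Call a jump *level* if its endpoints have the same height. A level jump may change the position by $-1$, $0$ or $1$, and the other jumps do not change it.

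So if $d_T(o,v)\le2n$, the ball of radius $n$ meets $L_v$ in $[-r,r]$, where $r=r_n(v)$ is the largest number of level jumps in a sequence of $n$ jumps from $o$ to $v$.

Choose $v$ uniformly at distance $2n-k$ from $o$, where $0\le k\le2n$. Let $\xi_i=1$ if the two neighbours of the $i$-th vertex along $[o,v]$ have the same height, and $\xi_i=0$ otherwise. The $\xi_i$ are independent Bernoulli variables with mean $\theta=(p-1)/Q$. Let $\bar r_{n,k}$ be the mean of $r_n(v)$. We claim that there are constants $c,C>0$ such that, for large $n$,
$$-C(k+1)\le\bar r_{n,k}-\theta n\le C(k+1)\sqrt n,\qquad \bar r_{n,1}-\theta n\ge c\sqrt n.\tag{10}$$

The first inequality follows by moving along $[o,v]$ two edges at a time.

If $k=1$, we may put the single jump of length 1 first or last. The numbers of level jumps are then the sums of the $\xi_i$ over even $i$ and over odd $i$. These are independent binomial variables with $n-1$ trials. By the central limit theorem, their maximum has mean at least $\theta n+c\sqrt n$.

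For the upper bound, consider any sequence of $n$ jumps from $o$ to $v$. At most $k$ of them fail to decrease the distance to $v$ by 2. Only these may increase the distance to $[o,v]$, each by at most 2. Any other jump which starts outside $[o,v]$ decreases the distance to $[o,v]$, so there are at most $2k$ such jumps.

The remaining jumps go along $[o,v]$, and they form at most $3k+1$ runs. In each run, the number of level jumps is a sum of $\xi_i$ over the indices of one parity in some interval. Let $S$ be the largest deviation of any such sum from its mean. Then
$$r_n(v)\le\theta n+3k+(3k+1)S.$$
The mean of $S$ is $O(\sqrt n)$ by Doob's inequality. This proves (10).

The sphere of radius $d\ge1$ in $T$ has $2pQ^{d-1}$ vertices. Summing $1+2r_n(v)$ over $v$ and using (10), we get
$$b_nQ^{-2n}=\beta n+y_n,$$
where $\beta$ is a constant and $c'\sqrt n\le y_n\le C'\sqrt n$ for large $n$, with $c'>0$.

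If $\sum b_{jn}z^n$ were rational, so would be $\sum y_{jn}z^n$. But as $z\uparrow1$ this function lies between two positive multiples of $(1-z)^{-3/2}$. This is impossible for a rational function. ∎
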